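\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,textwidth=6.5in,textheight=9in,hcentering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.1em}

\title[Carriers and frame measures]{Carriers and frame measures for self-similar measures}
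\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $\mu$ be the law of $X=\sum_{j\ge1}\rho^jd_{\omega_j}$, where $0<\rho<1$ and the digits $d_{\omega_j}$ are chosen independently and uniformly from $N\ge2$ distinct real numbers. Wang and Tang proved that $\mu$ has no frame measure when $H(\omega_1\mid X)>0$, and hence whenever $\rho>1/N$. We give a short elementary proof. Add up the $\mu$-measures of the smallest sets carrying the $N^n$ components of level $n$. A frame measure keeps this sum bounded, while positive entropy makes it grow at least linearly in $n$. The bound $H(\omega_1\mid X)\ge\log(N\rho)$ follows from a change of variables and Jensen's inequality. No ergodic theorem, disintegration, martingale convergence or dimension formula is used. We also give a short proof of their rational-power obstruction for consecutive digits.
\end{abstract}
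\maketitle

\section{Introduction}\label{sec:intro}

For a Borel probability measure $\nu$ with compact support in $\R$ and a function $f\in L^2(\nu)$, put
\[
 \widehat{f\nu}(\lambda)=\int f(x)\ee^{-2\pi\ii\lambda x}\,d\nu(x).
\]
Following Dutkay, Han and Weber \cite{DHW}, we say that a positive Borel measure $\Gamma$ is a \emph{frame measure} for $\nu$, with bounds $0<A\le C<\infty$, when
\begin{equation}\label{eq:frame}
 A\|f\|_{L^2(\nu)}^2\le\int_{\R}|\widehat{f\nu}|^2\,d\Gamma
 \le C\|f\|_{L^2(\nu)}^2\qquad\text{for all }f\in L^2(\nu).
\end{equation}
Fourier frames and orthonormal bases of exponentials correspond to counting measures $\Gamma$.

Take $N\ge2$, $0<\rho<1$ and real digits $\mathscr D=\{d_0<\cdots<d_{N-1}\}$, and write $D_N=\{0,\ldots,N-1\}$. The uniform self-similar measure $\mu=\mu_{\rho,\mathscr D}$ is the probability measure satisfying
\begin{equation}\label{eq:ifs}
 \mu=\sum_{i\in D_N}\mu_i,\qquad
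 \mu_i=\frac1N(S_i)_\#\mu,\qquad S_i(x)=\rho(x+d_i).
\end{equation}
It is the law of $X=\sum_{j\ge1}\rho^jd_{\omega_j}$, where $\omega_1,\omega_2,\ldots$ are independent uniform symbols in $D_N$.

Lai \cite{Lai} determined which absolutely continuous measures have Fourier frames. Dutkay and Lai \cite{DL} showed that frame bounds control how a measure changes under translation, and applied this to self-similar measures that are absolutely continuous or have no overlap. Deng and Chen \cite{DC} proved that the components $\mu_i$ are mutually singular if $L^2(\mu)$ has an orthonormal basis of exponentials. For frame measures, the general result is the following theorem of Wang and Tang \cite[Theorem~1.1]{WT}.

\begin{theorem}\label{thm:entropy}
Let $\mathscr D$ be any set of $N\ge2$ distinct real digits and let $0<\rho<1$. If $H(\omega_1\mid X)>0$, then $\mu_{\rho,\mathscr D}$ has no frame measure. Furthermore, $H(\omega_1\mid X)=0$ exactly when $\mu_0,\ldots,\mu_{N-1}$ are mutually singular.
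\end{theorem}

Its main application is to the supercritical range \cite[Theorem~1.2]{WT}.

\begin{theorem}\label{thm:super}
For any set $\mathscr D$ of $N\ge2$ distinct real digits and any $\rho\in(1/N,1)$, the measure $\mu_{\rho,\mathscr D}$ has no frame measure.
\end{theorem}

Both theorems were extended to homothetic systems in $\R^d$ by W.-J.~Wang \cite{Wang}, and to self-affine systems by Wang and Tang \cite{WT2}. All three papers work with the quantity $\sum_{|w|=n}\|p_w\|_{L^2(\mu)}^2$, where $p_w$ is the density of the component $\mu_w$ with respect to $\mu$. A frame measure bounds it below, and the ergodicity of the shift is then used to show that the entropy vanishes. In \cite{WT,WT2} this is done with a product formula for $p_w$ and Birkhoff's theorem, and in \cite{Wang} by studying the atoms of the fiber measures. For the supercritical range, \cite{WT} uses Gaussian smoothing, differential entropy and martingale convergence, while \cite{Wang,WT2} use theorems of Feng and Hu \cite{FH}.

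The purpose of this paper is to give simpler proofs. We discard the values of $p_w$ and keep only the set on which it is positive. Put
\begin{equation}\label{eq:Z}
 Z_n=\sum_{|w|=n}\mu(\{p_w>0\}).
\end{equation}
Then $Z_1>1$ exactly when $H(\omega_1\mid X)>0$, and Theorem~\ref{thm:entropy} follows from the two inequalities
\[
 1+n(Z_1-1)\le Z_n\le\frac CA\,N^k,
\]
where $k$ depends only on $\rho$ and $\mathscr D$. The right inequality comes from \eqref{eq:frame} and Cauchy--Schwarz. It uses the translation principle of \cite{DL} and, as in \cite{DL,WT,Wang}, an extreme component as the point of comparison. The left inequality is the new step. It replaces the ergodic argument, and its proof uses only \eqref{eq:ifs}. For Theorem~\ref{thm:super} we derive the bound $H(\omega_1\mid X)\ge\log(N\rho)$ by integrating a partition of unity against Lebesgue measure.

The second part of \cite{WT} concerns the separated measures $\mu_{\rho,N}=\mu_{\rho,D_N}$ with $\rho<1/N$. Odd-base Cantor measures were shown to have no Fourier frame by de Dios Pont, Liehr and Taylor \cite{PLT} and by Fu, Song and Wang \cite{FSW}. Fu and Wang \cite{FW} proved the case $b=1$ of the next result, and the general case is \cite[Theorem~1.4]{WT}.

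\begin{theorem}\label{thm:rational}
Let $N\ge2$ and $0<\rho<1/N$. Assume that $\rho^{-m}=a/b$, where $m,a,b\in\N$, $\gcd(a,b)=1$, $b\mid N$ and $N/b\nmid a$. Then $\mu_{\rho,N}$ has no frame measure.
\end{theorem}

We prove this too, independently of the other two theorems. One pointwise inequality for the mask takes the place of the pole covers, the modulation and the tail estimates of \cite{WT}.

Section~\ref{sec:prelim} introduces the components and their carriers. Theorems~\ref{thm:entropy} and~\ref{thm:super} are proved in Section~\ref{sec:entropy}, and Theorem~\ref{thm:rational} in Section~\ref{sec:rational}. Section~\ref{sec:remaining} contains an example and the changes needed for self-affine measures. The proofs use none of the results quoted above.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $0\log0=0$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. Given $\Gamma$, we abbreviate $\mathcal E(f)=\int|\widehat{f\mu}|^2\,d\Gamma$. Translating a measure multiplies its Fourier transform by a unimodular factor, so
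\begin{equation}\label{eq:translation}
 \mathcal E(f)=\mathcal E(g)\qquad\text{whenever $g\mu$ is a translate of $f\mu$.}
\end{equation}

\subsection{The random series and its components}
Let $J=[x_-,x_+]$, where $x_-$ and $x_+$ are the fixed points of $S_0$ and $S_{N-1}$, and let $|J|$ be its length. Then $X\in J$, and $S_i(J)\subset J$ for every $i$. For a word $w\in D_N^n$, write $|w|=n$ and
\[
 S_w=S_{w_1}\circ\cdots\circ S_{w_n},\qquad \mu_w=N^{-n}(S_w)_\#\mu.
\]
The maps $S_w$ of one level have the same slope, so the components $\mu_w$ of one level are translates of each other. From \eqref{eq:ifs} we get
\begin{equation}\label{eq:components}
 \mu=\sum_{|w|=n}\mu_w,\qquad
 \mu_{iw}=\frac1N(S_i)_\#\mu_w,\qquad
 \mu_i=\sum_{|w|=n}\mu_{iw}.
\end{equation}
In particular $\mu_w\le\mu$. Fix Borel densities $p_w=d\mu_w/d\mu$ with values in $[0,1]$. Since $\mu_i(B)=\PP(\omega_1=i,\ X\in B)$ for Borel sets $B$, the conditional probability of $\{\omega_1=i\}$ given $X$ is $p_i(X)$. The conditional entropy is therefore
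\begin{equation}\label{eq:H}
 H:=H(\omega_1\mid X)=-\sum_{i\in D_N}\int p_i\log p_i\,d\mu.
\end{equation}

\subsection{Carriers and entropy}
A Borel set \emph{carries} a measure if its complement is null for that measure. The set $B_w=\{p_w>0\}$ carries $\mu_w$. If $B$ also carries $\mu_w$, then $p_w=0$ $\mu$-almost everywhere outside $B$. Hence
\begin{equation}\label{eq:minimal}
 \mu(B)\ge\mu(B_w)\qquad\text{for every Borel set $B$ carrying $\mu_w$.}
\end{equation}
In this notation, \eqref{eq:Z} reads $Z_n=\sum_{|w|=n}\mu(B_w)$.

\begin{lemma}\label{lem:equiv}
We have $Z_1\ge1$, and the following are equivalent:
\begin{enumerate}
\item $H=0$;
\item $Z_1=1$;
\item $\mu_0,\ldots,\mu_{N-1}$ are mutually singular.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\mu$-almost every $x$, the vector $(p_i(x))_i$ is a probability vector, and $Z_1$ is the mean number of its nonzero entries. So $Z_1\ge1$. Both (i) and (ii) say that there is almost always exactly one nonzero entry. In that case the sets $B_i\setminus\bigcup_{j\ne i}B_j$ are disjoint carriers of the measures $\mu_i$, which gives (iii). Conversely, if the $\mu_i$ have disjoint carriers, then $Z_1\le1$ by \eqref{eq:minimal}.
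\end{proof}

\section{The entropy obstruction and the supercritical range}\label{sec:entropy}

\subsection{Comparison with the leftmost component}
Fix $k\in\N$ with $\rho^k|J|<d_1-d_0$. The leftmost component $\mu_{0^n}$ of level $n$ is carried by the interval
\[
 F_n=S_0^n(J)=[x_-,\,x_-+\rho^n|J|].
\]
We have $X-x_-=\sum_{j\ge1}\rho^j(d_{\omega_j}-d_0)$, and all the terms are nonnegative. If $\omega_j\ne0$ for some $j\le n-k$, this sum is at least $\rho^{n-k}(d_1-d_0)>\rho^n|J|$. Thus $X\in F_n$ forces $\omega_j=0$ for all $j\le n-k$, and
\begin{equation}\label{eq:endpoint}
 \mu(F_n)\le N^{k-n}\qquad(n\ge1).
\end{equation}
Estimates of this kind appear in \cite[Proposition~3.9]{DL} and \cite[Lemma~3.2]{WT}. We transfer \eqref{eq:endpoint} to the other components by a form of the translation principle \cite[Theorem~2.2]{DL}.

\begin{lemma}\label{lem:upper}
If $\mu$ has a frame measure with bounds $A,C$, then $Z_n\le(C/A)N^k$ for all $n\ge1$.
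\end{lemma}

\begin{proof}
Let $|w|=n$ and $\varepsilon>0$, and put $B=\{p_w>\varepsilon\}$, so that $\ind_B\mu\le\varepsilon^{-1}\mu_w$. The translation taking $\mu_w$ to $\mu_{0^n}$ takes $\ind_B\mu$ to a measure dominated by $\varepsilon^{-1}\mu_{0^n}$. That measure has the form $g\mu$, where $g$ is bounded, vanishes outside $F_n$, and has integral $\mu(B)$. By Cauchy--Schwarz, \eqref{eq:frame} and \eqref{eq:translation},
\[
 \mu(B)^2\le\mu(F_n)\|g\|^2
 \le\frac{\mu(F_n)}A\,\mathcal E(g)
 =\frac{\mu(F_n)}A\,\mathcal E(\ind_B)
 \le\frac CA\,\mu(F_n)\,\mu(B).
\]
Let $\varepsilon\downarrow0$ and use \eqref{eq:endpoint} to get $\mu(B_w)\le(C/A)N^{k-n}$. Now sum over the $N^n$ words.
\end{proof}

\subsection{Growth of the carriers}
The next lemma says that the excess $Z_1-1$ is gained again at every level. It does not involve frames.

\begin{lemma}\label{lem:growth}
For all $n\ge1$, we have $Z_{n+1}-Z_1\ge Z_n-1$. Consequently $Z_n\ge1+n(Z_1-1)$.
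\end{lemma}

\begin{proof}
Fix $i\in D_N$, let $w$ range over $D_N^n$, and put $E=\bigcup_wB_{iw}$. By \eqref{eq:components}, the set $E$ carries $\mu_i$, and the set $S_i^{-1}(B_{iw})$ carries $\mu_w$. With \eqref{eq:minimal}, this gives
\[
 \mu(E)\ge\mu(B_i),\qquad \mu_i(E)=\frac1N,\qquad
 \mu_i(B_{iw})=\frac1N\,\mu\bigl(S_i^{-1}(B_{iw})\bigr)\ge\frac1N\,\mu(B_w).
\]
The function $h=\sum_w\ind_{B_{iw}}-\ind_E$ is nonnegative, and $\mu\ge\mu_i$. Therefore
\[
 \sum_w\mu(B_{iw})-\mu(B_i)\ \ge\ \int h\,d\mu\ \ge\ \int h\,d\mu_i\ \ge\ \frac{Z_n-1}N.
\]
Summing over $i$ gives the first assertion, and the second follows by induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:entropy}}
If $\mu$ has a frame measure, Lemmas~\ref{lem:upper} and~\ref{lem:growth} give
\[
 1+n(Z_1-1)\le\frac CA\,N^k\qquad\text{for all }n\ge1.
\]
Hence $Z_1=1$, and $H=0$ by Lemma~\ref{lem:equiv}. That lemma also contains the equivalence with mutual singularity.\qed

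\subsection{A lower bound for the entropy}
The following bound is \cite[Lemma~3.8]{WT}, and it is also a consequence of \cite{FH}. The proof below is modeled on the classical derivation of the source coding bound from Kraft's inequality \cite[Chapter~5]{CT}.

\begin{lemma}\label{lem:bound}
For every $\mathscr D$ and every $0<\rho<1$, we have $H\ge\log(N\rho)$.
\end{lemma}

\begin{proof}
Let $\phi_0,\ldots,\phi_{N-1}$ be strictly positive continuous functions on $J$ with sum $1$. For every continuous $g\ge0$ on $J$,
\[
 \int_Jg\,dx\ \ge\ \sum_i\int_{S_i(J)}\phi_ig\,dx
 \ =\ \rho\sum_i\int_J(\phi_ig)(S_iy)\,dy.
\]
Start from $g=1$ and apply this $n$ times. If $Y$ is uniform on $J$ and independent of the symbols, the result can be written as
\[
 1\ \ge\ (N\rho)^n\,\E\prod_{j=1}^n\phi_{\omega_j}(S_{\omega_j\cdots\omega_n}Y).
\]
Take logarithms and use Jensen's inequality. Since the symbols are independent and identically distributed, we obtain
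\[
 \log(N\rho)\le-\frac1n\sum_{r=1}^n\E\log\phi_{\omega_1}(S_{\omega_1\cdots\omega_r}Y).
\]
Now $|S_{\omega_1\cdots\omega_r}Y-X|\le\rho^r|J|$, and each $\log\phi_i$ is uniformly continuous. Letting $n\to\infty$ gives
\begin{equation}\label{eq:test}
 \log(N\rho)\le-\E\log\phi_{\omega_1}(X)=-\sum_i\int p_i\log\phi_i\,d\mu.
\end{equation}

It remains to let $\phi_i$ approach $p_i$. Choose continuous functions $\psi_{i,\ell}:J\to[0,1]$ tending to $p_i$ $\mu$-almost everywhere as $\ell\to\infty$. For $\varepsilon>0$, apply \eqref{eq:test} with $\phi_i=(\psi_{i,\ell}+\varepsilon)/\sum_j(\psi_{j,\ell}+\varepsilon)$. Bounded convergence and \eqref{eq:H} yield
\[
 \log(N\rho)\le-\sum_i\int p_i\log\frac{p_i+\varepsilon}{1+N\varepsilon}\,d\mu
 \le H+\log(1+N\varepsilon).
\]
Since $\varepsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
If $N\rho>1$, then $H>0$ by Lemma~\ref{lem:bound}, and Theorem~\ref{thm:entropy} applies.
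\end{proof}

\section{Separated measures with a rational power}\label{sec:rational}

In this section $\mu=\mu_{\rho,N}$, and $\rho,m,a,b$ are as in Theorem~\ref{thm:rational}. The hypothesis $N/b\nmid a$ implies $b<N$. The mask
\[
 M(t)=\frac1N\sum_{j=0}^{N-1}\ee^{-2\pi\ii jt}
\]
satisfies $|M|\le1$. Its real zeros are the points of $N^{-1}\Z\setminus\Z$, and they are simple. In particular $M(-b/N)=0$.

Testing against a character of one symbol, and controlling it with a second symbol $m$ places earlier, is the method of \cite{FSW,FW}. The choice of the residue $b$ is from \cite{WT}. We put the arithmetic into a single inequality, which lets us avoid integrating unbounded mask quotients.

\begin{lemma}\label{lem:mask}
There is $L<\infty$ such that $|M(t-b/N)\,M(at/b)|\le L|M(t)|$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Both sides have period $b$, and the zeros of $M$ are simple. So it suffices to check that the smooth function $M(t-b/N)M(at/b)$ vanishes at each $t\in N^{-1}\Z\setminus\Z$. The first factor does so unless $t=b/N+\ell$ with $\ell\in\Z$. In that case
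\[
 \frac{at}b=\frac{a+a\ell(N/b)}N.
\]
The numerator is an integer not divisible by $N/b$, hence not by $N$. So the second factor vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
If two sequences of symbols first differ in position $j$, their values of $X$ differ by at least $\rho^j(1-N\rho)/(1-\rho)>0$. Thus $X$ is a homeomorphism from $D_N^\N$ onto $\supp\mu$. For $s>m$ we may therefore define $W_s,U_s\in L^2(\mu)$ by
\[
 W_s(X)=\ee^{2\pi\ii b\omega_s/N},\qquad
 U_s(X)=N^2\,\ind_{\{\omega_s=\omega_{s-m}=0\}}.
\]
Their norms are $\|W_s\|=1$ and $\|U_s\|=N$. Put $t=\rho^s\lambda$, so that $\rho^{s-m}\lambda=at/b$, and let $G_s(\lambda)=\prod_{j\ne s,\,s-m}M(\rho^j\lambda)$. By independence of the symbols, at the frequency $\lambda$ we have
\[
 \widehat\mu=M(t)M(at/b)\,G_s,\qquad
 \widehat{W_s\mu}=M(t-b/N)M(at/b)\,G_s,\qquad
 \widehat{U_s\mu}=G_s.
\]
Applying Lemma~\ref{lem:mask} to one of the two factors of $|\widehat{W_s\mu}|^2$ gives
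\[
 |\widehat{W_s\mu}|^2\le L\,|M(t-b/N)|\,|\widehat\mu|\,|\widehat{U_s\mu}|.
\]
Suppose that $\Gamma$ is a frame measure with bounds $A,C$. Then $\mathcal E(U_s)\le CN^2$, and Cauchy--Schwarz gives
\[
 A^2\le\mathcal E(W_s)^2
 \le L^2CN^2\int|M(\rho^s\lambda-b/N)|^2\,|\widehat\mu(\lambda)|^2\,d\Gamma(\lambda).
\]
As $s\to\infty$, the integrand tends to zero pointwise because $M(-b/N)=0$. It is dominated by $|\widehat\mu|^2$, whose integral is $\mathcal E(1)\le C$. Hence the right side tends to zero, a contradiction.
\end{proof}

\section{An example, an extension and remaining parameters}\label{sec:remaining}

An exact overlap gives an explicit rate in Lemma~\ref{lem:growth}. The following system is one of the examples in \cite[Section~5]{WT}.

\begin{example}
Let $\rho=1/3$ and $\mathscr D=\{0,1,3\}$. Then $S_0\circ S_2=S_1\circ S_0$, so $\mu_{02}=\mu_{10}$. Both components are carried by $B_0\cap B_1$, and each has mass $1/9$. Hence $Z_1-1\ge\mu(B_0\cap B_1)\ge2/9$ and $Z_n\ge1+2n/9$. By Lemma~\ref{lem:upper}, no frame measure exists.
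\end{example}

The order of the real line entered Section~\ref{sec:entropy} only through \eqref{eq:endpoint}. The same proofs therefore give the self-affine results \cite[Theorem~1.1 and Corollary~1.2]{WT2}.

\begin{remark}
Let $S_i(x)=R^{-1}(x+d_i)$, where $R$ is a real expanding matrix and the digits $d_i\in\R^d$ are distinct, and put $K=\supp\mu$. We choose a separating direction as in \cite[Lemma~3.1]{WT2}. For $z\ne0$, the Euclidean lengths satisfy $\sum_{j\ge0}|R^jz|^{-1}<\infty$. The Borel--Cantelli lemma, applied to a random vector in the unit ball, then provides $v$ with $|v|\le1$ and $k\in\N$ such that
\[
 |\langle v,R^j(d_i-d_{i'})\rangle|>\diam K\qquad(j\ge k,\ i\ne i').
\]
Given $n$, let $u\in D_N^n$ be a word for which $u_j$ minimizes $i\mapsto\langle v,R^{n-j}d_i\rangle$ for each $j$. If $X\in S_u(K)$, then $\sum_{j\le n}R^{n-j}(d_{\omega_j}-d_{u_j})\in K-K$. So the nonnegative numbers $\langle v,R^{n-j}(d_{\omega_j}-d_{u_j})\rangle$ have sum at most $\diam K$, which forces $\omega_j=u_j$ for $j\le n-k$. Thus $\mu(S_u(K))\le N^{k-n}$, and Lemma~\ref{lem:upper} holds with $u$ and $S_u(K)$ in place of $0^n$ and $F_n$.

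Lemmas~\ref{lem:equiv} and~\ref{lem:growth} need no change. In Lemma~\ref{lem:bound}, take for $J$ a large closed ball in a norm for which $R^{-1}$ is a contraction. The Jacobian is now $|\det R|^{-1}$, and the conclusion is $H\ge\log N-\log|\det R|$. Hence there is no frame measure if $H>0$, and in particular if $N>|\det R|$.
\end{remark}

The classification at $\rho=1/N$ for commensurable digits \cite[Theorem~1.3]{WT} is deduced from Theorem~\ref{thm:entropy} by lattice counting and Plancherel's theorem, and we have not repeated that deduction. We also exclude no new parameters. In particular, the arguments above do not decide the conjecture of \cite[Section~5]{WT} that $\mu_{\rho,N}$ has a frame measure only when $1/\rho$ is an integer multiple of $N$.

\end{document}
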